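\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\zig}{zig}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\laps}{laps}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Counting allowed and forbidden patterns]{Counting the allowed and forbidden patterns of an interval map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation is \emph{allowed} for an interval map $f$ if it records the relative order of an orbit segment. The minimal permutations that are not allowed are the \emph{basic forbidden patterns} of $f$. We find the asymptotic number of patterns of both kinds for every exact (locally eventually onto) piecewise monotone map, continuous or not. If the entropy is $\log\beta$, the numbers of length $n$ are asymptotic to $a\,n\beta^n$ and $b\,\beta^n$, with explicit positive constants $a$ and $b$. For the logistic map $4x(1-x)$ they are asymptotic to $n2^{n-2}$ and $2^{n-1}$.

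For an arbitrary piecewise monotone map we show that the exponential growth rate of the basic forbidden patterns is the topological entropy. We also determine which finite sets occur as the basic forbidden patterns of such a map. This settles the finite case of a problem of S.~Elizalde.
\end{abstract}

\maketitle

Let $f$ be a piecewise monotone self-map of $I=[0,1]$. When the points
$$x,f(x),\dots,f^{n-1}(x)$$
are distinct, their relative order is a permutation, called an \emph{allowed pattern} of $f$. Write $A_n(f)$ for the set of these. The sets $A_n(f)$ are determined by the \emph{basic forbidden patterns}: permutations that are not allowed, although every shorter string of consecutive entries is. Write $B_n(f)$ for those of length $n$. C.~Bandt, G.~Keller and B.~Pompe \cite{bkp} proved that the exponential growth rate of $|A_n(f)|$ is the topological entropy $h(f)$, and M.~Misiurewicz \cite{m} proved the same for the permutations given by periodic orbits.

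Finer information has been available only for special maps. S.~Elizalde \cite{shift} counted the allowed patterns of $Nx \bmod 1$. K.~Archer, Elizalde and K.~Moore \cite{aem} counted those of $-Nx\bmod 1$ and gave bounds for the tent map; see also \cite{archer,ae}. Much less is known about $B_n(f)$. There are infinitely many basic forbidden patterns for shifts \cite{aek} and for logistic maps \cite{el}. A.~Abrams, E.~Babson, H.~Landau, Z.~Landau and J.~Pommersheim \cite{abllp} showed that this holds whenever $f$ is ergodic or has arbitrarily long periodic orbits along which it is continuous. For $4x(1-x)$, Elizalde and Y.~Liu \cite{el} proved the lower bound $|B_n|\geq n$ and expected much faster growth. These papers lead to two general questions; the second is posed in \cite{shift,el}.

\begin{question}
How many allowed patterns, and how many basic forbidden patterns, does a piecewise monotone map have?
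\end{question}
\begin{question}
Which sets of permutations are the basic forbidden patterns of a piecewise monotone map?
\end{question}

Our main theorem (Theorem \ref{main}) answers Question 1 asymptotically for all exact maps. This class contains every continuous mixing piecewise monotone map and every map $\beta x\bmod 1$ with $\beta>1$. No Markov partition is assumed. After a change of coordinates an exact map has slope $\pm\beta$ and an invariant probability measure $\mu=\phi\,dx$. We prove that
$$|A_n(f)|\sim \kappa\Bigl(\int\phi^2\Bigr)\,n\beta^{n-1},\qquad |B_n(f)|\sim 2\kappa\gamma\,\beta^{n-2}.$$
Here $\gamma$ is the $\mu$-average number of preimages of a point. The constant $\kappa$ is a product of one factor $1/2$ for each turning point, unless a turning point lies on the orbit of another turning point or of a discontinuity. In that case it is given by a finite race between exponential random variables.

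The formulas can be explained as follows. As $x$ crosses one of the roughly $\beta^n$ intervals of monotonicity of $f^n$, the last point of the orbit moves past a positive fraction of the others. This produces the factor $n$, as it does in \cite{shift,aem}. The difficulty is to tell when different intervals give the same pattern. We show that a long pattern nearly determines its orbit: the only freedom is to reflect the closest approach to each turning point. Almost all basic forbidden patterns, in turn, are obtained by going once around a periodic orbit and then continuing with the wrong orientation.

A cruder use of the last idea applies to every piecewise monotone map. It shows that $|B_n(f)|$ has exponential growth rate $h(f)$ (Theorem \ref{rate}). It also answers Question 2 for finite sets (Theorem \ref{finite}). In the language of \cite{abllp}, this describes all possible pattern sets of piecewise monotone maps of \emph{finite exclusion type}.

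Section 1 defines the constants and states the main theorem. Sections 2--4 contain the tools for its proof, which is completed in Sections 5 and 6. Section 7 treats arbitrary piecewise monotone maps and is independent of Sections 2--6. Section 8 lists some remaining problems.

\section{Generalities}

\subsection*{Patterns}
We write $x_i=f^i(x)$, and we index the entries of a permutation starting from $0$. The \emph{pattern} of a sequence of distinct reals is the permutation with the same relative order. A \emph{window} of a permutation is the pattern of a string of consecutive entries. Thus $\pi\in B_n(f)$ if $\pi$ is not allowed but both its windows of length $n-1$ are. A periodic orbit $q_1<\dots<q_n$ defines a cyclic permutation $\tau$ by $f(q_k)=q_{\tau(k)}$. Let $Z_n(f)$ be the set of these cycles.

\subsection*{Maps}
The map $f$ is \emph{piecewise monotone} if $I$ is a disjoint union of finitely many nondegenerate intervals on each of which $f$ is continuous and strictly monotone. We take the number $K$ of intervals to be minimal. Their endpoints form the set $C$ of \emph{break points}, and the components of $I\setminus C$ are the \emph{laps}. A break point other than $0$ and $1$ is either a \emph{jump}, where the one-sided limits differ, or a \emph{fold}, where $f$ is continuous and changes direction. Let $F$ be the set of folds.

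We call $f$ \emph{exact} if every nondegenerate interval has an image $f^m(J)$ that omits only finitely many points of $I$. Such a map is transitive and has positive entropy. It is therefore conjugate, by an increasing homeomorphism, to a map with slope $\pm\beta$ on each lap, where $\log\beta=h(f)$ \cite{parry,am}. The conjugacy changes no pattern. \emph{Until the end of Section 6, $f$ is exact and has slope $\pm\beta$.} Implied constants may depend on $f$.

\subsection*{The invariant density}
Let $Pg(z)=\beta^{-1}\sum_{f(x)=z}g(x)$. This operator acts on functions of bounded variation, identified when they agree almost everywhere. There are a probability density $\phi$ of bounded variation, with $P\phi=\phi$ and $\inf\phi>0$, and a number $\theta\in(1/\beta,1)$ such that
\begin{equation}\label{gap}
\Bigl\|P^tg-\phi\int g\Bigr\|_{BV}=O\bigl(\theta^t\|g\|_{BV}\bigr).
\end{equation}
This is the standard spectral gap \cite{hk,liv}. (The spectral decomposition in \cite{hk} involves finitely many densities with disjoint supports, fixed by a power of $P$. Each is bounded below on an interval, hence on $I$ by exactness, so there is only one.) In particular, for every interval $J$,
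\begin{equation}\label{sup}
\|P^t\one_J\|_\infty=O(|J|+\theta^t).
\end{equation}
Put $\mu=\phi\,dx$ and $\gamma=\sum_J\mu(f(J))$, where $J$ runs over the laps.

\subsection*{The constant $\kappa$}
A \emph{germ} $g$ at $q\in I$ is a choice of a side of $q$ within $I$. Let $g(u)$ be the open interval of length $u$ adjoining $q$ on that side, and let $\phi(g)$ be the corresponding one-sided limit of $\phi$. The map $f$ acts on germs, carrying $g(u)$ onto $(fg)(\beta u)$ for small $u$.

Fix $s\geq1$ such that every germ at $C$ which ever returns to $C$ does so within $s$ steps. An \emph{entrance} is a germ $g$ such that $f^sg$ is at $C$ but $g,\dots,f^{s-1}g$ are not. There are finitely many entrances. By the choice of $s$, no positive iterate of an entrance is an entrance.

For a fold $c$, let $t(g,c)\in[s,\infty]$ be the first time at which the entrance $g$ arrives at $c$. This is finite for some $g$. Indeed, by \eqref{gap} the number of preimages of a germ at $c$ under $f^j$ tends to infinity. One of these preimages needs at least $s$ steps to reach $C$, and it passes through an entrance on the way.

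\begin{dfn}\label{kappa}
Give the entrances independent exponential random variables $\xi_g$ with rates $\phi(g)$. Let $\nu$ be the number of folds $c$ for which $\min_g\beta^{t(g,c)}\xi_g$ is attained at an entrance with $t(g,c)=s$. Set $\kappa=\mathbb E\,2^{-\nu}$.
\end{dfn}

Clearly $2^{-|F|}\leq\kappa\leq1$. A germ at $0$ or $1$ can only be the image of a germ at $C$, so every entrance first meets $C$ at a fold or a jump. Hence $\kappa=2^{-|F|}$ unless some fold lies on the orbit of a germ at another fold or at a jump.

\begin{thm}\label{main}
For every exact piecewise monotone map, as $n\to\infty$,
\begin{enumerate}
\item $|A_n(f)|\sim\kappa\bigl(\int\phi^2\bigr)\,n\beta^{n-1}$;
\item $|Z_n(f)|\sim\kappa\,\beta^n/n$;
\item $|B_n(f)|\sim2\kappa\gamma\,\beta^{n-2}$.
\end{enumerate}
\end{thm}

\begin{example}
A signed shift has $N\geq 2$ laps, each mapped onto $(0,1)$. If its slope changes sign $d$ times, then $\phi=1$, $\beta=\gamma=N$ and $\kappa=2^{-d}$. So
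$$|A_n|\sim2^{-d}nN^{n-1},\qquad|B_n|\sim2^{1-d}N^{n-1}.$$
The map $4x(1-x)$ is conjugate to the case $N=2$, $d=1$, so it has $|B_n|\sim2^{n-1}$. The values computed in \cite{el} for $n=6,7,8$ are $28,53,110$.
\end{example}

\section{Cylinders}

From now on $n$ is large, and
$$L=\lceil(\log n)^2\rceil,\qquad\rho=n^{-0.9}.$$
Note that $\beta^{-L}$ and $\theta^L$ decay faster than any power of $n$.

\subsection*{Preimages}
Call $e$ a \emph{regular preimage of order $j$} of $z$ if $e_j=z$ and $e_0,\dots,e_{j-1}\notin C$. Regular preimages persist when $z$ is perturbed. So an open set $\Omega$ contains at most $\beta^j\|P^j\one_\Omega\|_\infty$ of them, for every $z$. In particular an interval $J$ contains
\begin{equation}\label{pre}
O\bigl(\beta^j(|J|+\theta^j)\bigr)
\end{equation}
of them.

Let $C_n$ be the set of $x$ with $x_i\in C$ for some $i<n$. Each such point is a regular preimage of a break point, so $|C_n|=O(\beta^n)$. The components of $I\setminus C_n$ are the \emph{$n$-cylinders}. A cylinder is determined by its \emph{itinerary}, the list of laps containing $x_0,\dots,x_{n-1}$. For $i\leq n$ the map $f^i$ is affine on it, with slope $\pm\beta^i$. Hence $f^n$ has at most one fixed point in each $n$-cylinder, and $O(\beta^n)$ in all.

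\begin{lem}\label{few}
\begin{enumerate}
\item A family of $n$-cylinders of total length $o(1)$ has $o(\beta^n)$ members.
\item For fixed $\delta>0$, the number of $n$-cylinders $w$ within distance $\delta$ of an endpoint of $f^n(w)$ is $O(\delta\beta^n)+o(\beta^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
An endpoint $e$ of $w$ is a regular preimage of some $c\in C$, of order $j<n$. The corresponding endpoint of $f^n(w)$ is a one-sided limit of $f^{n-j}$ at $c$.

Fix $m$. For all but $O(\beta^{n-m})$ cylinders, both endpoints have $j\geq n-m$. The endpoints of $f^n(w)$ then lie in a finite set depending only on $m$, so $\beta^n|w|$ is bounded below. Letting $m$ grow proves (1).

For (2), once $c$ and $j$ are given, $e$ must lie within $\delta+\beta^{-n}$ of one of two points. Apply \eqref{pre} and sum over $c$ and $j$.
\end{proof}

\subsection*{Cells}
A coincidence $x_i=x_l$ with $i<l\leq n$ forces $x_{i+n-l}=x_n$. On an $n$-cylinder, each function $f^n-f^i$ with $i<n$ vanishes at most once, and changes sign there. These zeros cut the cylinder into at most $n+1$ open intervals, which we call \emph{cells}. The pattern of $(x_0,\dots,x_n)$ is constant on each cell, and different cells of one cylinder have different patterns.

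\subsection*{Spread orbits}
Call $x$ \emph{spread} if every interval of length $\rho$ in $I$ contains $x_i$ for at least one $i\in[L,n-2L]$ and for at most $n^{0.2}$ indices $i\in[0,n]$.

\begin{lem}\label{spread}
The points that are not spread are covered by $O(n^{-6}\beta^n)$ sets, each an $n$-cylinder or a point of $C_n$.
\end{lem}

\begin{proof}
Suppose $x$ is not spread. Let $e=x$ if $x\in C_n$, and otherwise let $e$ be an endpoint of the cylinder of $x$. It suffices to count the points $e$. Each is a regular preimage of a break point, of order $j<n$, and we may discard the $O(\beta^{n-L})$ points with $j<n-L$. Then $|e_i-x_i|\leq\beta^{-L}$ for $i\leq n-2L$. So one of the following holds for one of the $O(n^2)$ intervals $J$ with endpoints in $\frac1n\mathbb Z$.

In the first case $J$ is closed, $|J|\geq\rho/2$, and $e_i\notin J$ for all positive multiples $i$ of $L$ up to $n-2L$. By \eqref{gap},
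$$P^L(\phi\one_{I\setminus J})\leq(1-\mu(J)/2)\,\phi.$$
Iterating, we see that the number of such $e$ is $O\bigl(\beta^j(1-\mu(J)/2)^{n/L}\bigr)$. The last factor decays faster than any power of $n$.

In the second case $J$ is open in $I$, $|J|\leq2\rho$, and $e_i\in J$ for at least $n^{0.2}/2$ indices $i\leq n-2L$. These indices contain at least a constant times $n^{16}$ sets of $80$ indices spaced $L$ or more apart. By \eqref{sup}, applied $80$ times, any given such set occurs for $O(\beta^j\rho^{80})$ points $e$. So the number of $e$ is $O(\beta^jn^{80}\rho^{80}n^{-16})=O(\beta^jn^{-8})$. Now sum over $J$ and $j$.
\end{proof}

\section{Orbits with the same pattern}

Call orbit segments $x_0,\dots,x_m$ and $y_0,\dots,y_m$ \emph{similar} if $x_i-x_l$ and $y_i-y_l$ always have the same sign, and the $x_i$ are distinct except that possibly $x_m=x_0$. The next result says that a sufficiently dense orbit is almost determined by its pattern.

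\begin{prop}\label{rigid}
There is $\e>0$ with the following property. Suppose the segments above are similar, and that $x_0,\dots,x_{m-1}$ meet every interval of length $\e$. Then for each $i<m$, either $f$ is affine on the closed interval between $x_i$ and $y_i$, or these points lie in the two laps adjoining a fold $c$ and $x_i$ is the nearest to $c$ among $x_0,\dots,x_{m-1}$.
\end{prop}

\begin{proof}
Choose $\eta>0$ so that every lap is longer than $4\eta$ and every jump is larger than $(1+\beta)\eta$. We first show that $|x_l-y_l|<\eta$ for all $l\leq m$.

Given $k$, call an increasing sequence in $I\setminus C_k$ a \emph{zigzag} if its images under $f^k$ go alternately up and down. This is an open condition. Let $\zig(J)<\infty$ be the largest number of points of a zigzag in $J$. By exactness we can fix $k$ so that $\zig(J)\geq5$ whenever $|J|\geq\eta$. Two zigzags lying side by side can be joined with the loss of at most two points: perturb them to have distinct images, and keep the two ends and the local extrema.

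Take a longest zigzag in $I$. Since $y_0,\dots,y_{m-1}$ are distinct, at most $k(|C|+1)$ indices $i$ have $i>m-k$ or $y_i\in C_k$. If $\e$ is small, we can therefore move the zigzag onto points $x_i$ with none of these indices. By similarity the corresponding points $y_i$ also form a zigzag. Suppose $x_l<y_l$, the other case being symmetric. The zigzag points above $x_l$ have their partners above $y_l$, so
$$\zig[0,x_l]+\zig(y_l,1]\ \geq\ \zig(I)\ \geq\ \zig[0,x_l]+\zig(x_l,y_l]+\zig(y_l,1]-4.$$
Thus $\zig(x_l,y_l]\leq4$, and $y_l-x_l<\eta$.

Now let $i<m$. Both $|x_i-y_i|$ and $|x_{i+1}-y_{i+1}|$ are less than $\eta$, so the restriction of $f$ to the closed interval between $x_i$ and $y_i$ is continuous. If it is not affine, there is a fold strictly inside, say $x_i<c<y_i$. Suppose $|x_j-c|\leq|x_i-c|$ for some other $j<m$. The inequality is strict because $x_{i+1}\neq x_{j+1}$. Then $x_i<x_j$, so $c<y_i<y_j<c+2\eta$. Hence $x_j$ is nearer to $c$ than $x_i$, while $y_j$ is farther from $c$ than $y_i$. The pairs $(x_{i+1},x_{j+1})$ and $(y_{i+1},y_{j+1})$ are then oppositely ordered, contrary to similarity.
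\end{proof}

\begin{cor}\label{close}
There is a constant $D\geq1$ such that, if the segments are similar and $x_0,\dots,x_{m-L}$ meet every interval of length $\rho$, then $|x_i-y_i|\leq D\rho$ for all $i\leq m$.
\end{cor}

\begin{proof}
In both cases of the proposition, $|x_i-y_i|\leq\beta^{-1}|x_{i+1}-y_{i+1}|+2\rho$. This gives a bound $O(\rho)$ for $i\leq m-L$. Any other $x_i$ has one of these earlier points within $\rho$ on each side, except on a side where it is within $\rho$ of the end of $I$. Similarity then confines $y_i$ to within $O(\rho)$ of $x_i$.
\end{proof}

\section{Folds}

We now decide which of the reflections permitted by Proposition \ref{rigid} actually occur.

\subsection*{Good points}
Let $r=3R/n$, where $R\leq\log n$ is chosen below. An index $i\leq n$ is a \emph{visit} of $x$ if $\dist(x_i,C)\leq r$. The \emph{interval} of the visit is the open interval between $x_i$ and the nearest break point. Visits $i$ and $i+t$ are \emph{linked} if the interval of the first lies in a $t$-cylinder and is mapped by $f^t$ onto the interval of the second.

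There are only finitely many germs at $C$. So for fixed $t$ and large $n$, any two visits $t$ steps apart are linked, provided the orbit segment avoids $C$. Choose $t_0=t_0(n)\to\infty$ so slowly that this holds for all $t\leq t_0$ and all $R\leq\log n$. Then choose $R=R(n)\to\infty$ with $R\theta^{t_0}\to0$.

For a fold $c$, let $j_c$ be the index $i<n$ that minimizes $|x_i-c|$.

\begin{dfn}
The point $x$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $x_0,\dots,x_n$ are at distance at least $n^{-3}$ from each other and from $C$;
\item[(G2)] $\bigl|\#\{i<n: x_i\in J\}-n\mu(J)\bigr|\leq n^{0.9}$ for every interval $J$;
\item[(G3)] $\dist(x_i,C)\geq n^{-1/3}$ for $i\leq2L$ and for $n-2L\leq i\leq n$;
\item[(G4)] any two visits at most $2L$ steps apart are linked;
\item[(G5)] $|x_{j_c}-c|\leq R/n$ for every fold $c$.
\end{enumerate}
A fold $c$ is \emph{free} for a good point if none of $j_c-2L,\dots,j_c-1$ is a visit. Let $\nu(x)$ be the number of free folds. An $n$-cylinder is \emph{good} if it contains a good point.
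\end{dfn}

For a good point we have $2L<j_c<n-2L$. Applying (G1) to the images gives
\begin{equation}\label{margin}
|x_i-c|\geq|x_{j_c}-c|+n^{-3}/\beta\qquad(i<n,\ i\neq j_c).
\end{equation}
So all good points of a cylinder $w$ have the same indices $j_c$. Let $w'$ be the $j_c$-cylinder containing $w$. If $c$ is free, the closed interval from $x_{j_c}$ to $c$ pulls back along the orbit without meeting $C$, so $c\in f^{j_c}(w')$. If $c$ is not free, (G4) shows that $c$ is an endpoint of $f^{j_c}(w')$. Hence all good points of $w$ have the same free folds, and we may write $\nu(w)$.

The next proof uses a Poisson law for visits to small intervals. Such laws are familiar for expanding maps (see \cite{cg}); we prove the version we need.

\begin{prop}\label{poisson}
The set $G$ of good points has Lebesgue measure $1-o(1)$. For any fixed intervals $J$ and $J'$,
$$\int_G2^{-\nu(x)}\,\one_J(x_0)\one_{J'}(x_n)\,dx\ \longrightarrow\ \kappa\,|J|\,\mu(J').$$
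\end{prop}

\begin{proof}
Choose $x$ uniformly. Then $x_i$ has density $P^i1=O(1)$. On each of the $O(\beta^t)$ $t$-cylinders, $x_t-x$ has slope at least $\beta^t-1$ in absolute value. So $|x_t-x|<n^{-3}$ has probability $O(n^{-3})$, uniformly in $t\geq1$. Union bounds now show that (G1) and (G3) fail with probability $o(1)$.

By \eqref{gap}, the number of $i<n$ with $x_i\leq a$ has variance $O(n)$ under $\mu$. Chebyshev's inequality, with deviation $n^{0.8}$ at $\lceil n^{0.2}\rceil$ equally spaced values of $a$, handles (G2). By \eqref{sup}, (G4) fails with probability
$$O\Bigl(n\sum_{t_0<t\leq2L}r(r+\theta^t)\Bigr)=O(RLr+R\theta^{t_0})=o(1).$$

Next fix a number $u_g>0$ for each entrance. Let $Y_g$ be the number of $i\in[L,n-L]$ with $x_i\in g(u_g/n)$. Take times $i_1<\dots<i_k$ in this range, with $k$ fixed, and intervals $U_1,\dots,U_k$ among the disjoint intervals $g(u_g/n)$. The probability that $x_0\in J$, $x_n\in J'$ and $x_{i_a}\in U_a$ for all $a$ is
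$$\int\one_{J'}P^{n-i_k}\bigl(\one_{U_k}\cdots P^{i_2-i_1}(\one_{U_1}P^{i_1}\one_J)\bigr).$$
If all gaps $i_{a+1}-i_a$ are at least $L$, this equals $|J|\mu(J')\prod_a\mu(U_a)+O(\theta^L)$, by \eqref{gap}. In any case it is $O\bigl(n^{-1}\prod_{a<k}(n^{-1}+\theta^{i_{a+1}-i_a})\bigr)$, by \eqref{sup}. No entrance is mapped to an entrance, so there is $t_1(n)\to\infty$ such that it vanishes whenever some gap is below $t_1$. The tuples having a gap below $L$ therefore contribute $O(L/n+\theta^{t_1})=o(1)$ in total.

It follows that, conditionally on $x_0\in J$ and $x_n\in J'$, the joint factorial moments of the $Y_g$ converge to those of independent Poisson variables with means $\phi(g)u_g$. Put
$$\xi^n_g=\inf\{u: x_i\in g(u/n)\text{ for some }i\in[L,n-L]\}.$$
Under the same conditioning, the $\xi_g^n$ converge jointly in law to the $\xi_g$ of Definition \ref{kappa}. Following the orbit forward from an entrance shows that, with probability $1-o(1)$,
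\begin{equation}\label{race}
n|x_{j_c}-c|\leq\min_g\beta^{t(g,c)}\xi_g^n\qquad(c\in F).
\end{equation}
Since $R\to\infty$, this handles (G5).

Finally let $x$ be good and satisfy \eqref{race}. Start at $j_c$, and pass to the preceding visit as long as it is at most $s$ steps earlier. These visits are linked, so the distance to $C$ shrinks by a factor $\beta$ per unit of time. By (G1) we stop at a visit $i\geq j_c-O(\log n)$. The interval of this visit pulls back $s$ steps along the orbit, without meeting $C$, to an interval $g(u/n)$ ending at $x_{i-s}$, where $g$ is an entrance. Then
$$n|x_{j_c}-c|=\beta^{j_c-i+s}u\geq\beta^{t(g,c)}\xi_g^n.$$
So $g$ attains the minimum in \eqref{race}, and $t(g,c)=j_c-i+s$. By (G4) and the choice of $s$, the fold $c$ is free exactly when $i=j_c$, that is, when $t(g,c)=s$. Ties have probability zero for the limiting variables. Hence $\nu(x)$ converges in conditional law to $\nu$.
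\end{proof}

\subsection*{Reflection}
Let $w$ be an $n$-cylinder with a good point $x$. Let $w^\circ$ be the set of $z\in w$ such that $z_n$ is at least $n^{-1/3}$ from both endpoints of $f^n(w)$. For a set $S$ of free folds, the \emph{$S$-itinerary} is obtained from that of $w$ by switching, for each $c\in S$, the lap at time $j_c$ to the lap on the other side of $c$.

\begin{lem}\label{reflect}
For $z\in w^\circ$ there is a point $z^S\notin C_n$ with the $S$-itinerary and with $z^S_n=z_n$. Moreover:
\begin{enumerate}
\item $|z^S_i-z_i|\leq r$ if $j_c-L\leq i\leq j_c$ for some $c\in S$, and $|z_i^S-z_i|\leq n^{-4}$ for all other $i\leq n$.
\item Let $v\in w^\circ$, and let $i,l<n$ be distinct. Either $v_i-v_l$ and $z^S_i-z^S_l$ are nonzero and of the same sign, or the four points lie in one lap.
\item If $y\notin C_n$ and $y_0,\dots,y_n$ is similar to $z_0,\dots,z_n$, then $y$ has the $S$-itinerary for some set $S$ of free folds.
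\end{enumerate}
\end{lem}

\begin{proof}
Write $\approx$ for equality up to $O(\beta^{-L})$, so that $z_i\approx x_i$ for $i\leq n-L$. Define $z^S_i$ backward from $z_n$, using the inverses of the prescribed affine branches extended to $\mathbb R$. We must check that each $z_i^S$ lies in its prescribed lap.

At an unswitched time, $|z_i^S-z_i|$ is divided by $\beta$. The switched times are visits, so by freeness they are more than $2L$ apart. This gives (1), together with the following description.
\begin{itemize}
\item If $i=j_c$ with $c\in S$, then $z^S_i\approx2c-x_i$.
\item If $j_c-L\leq i<j_c$ with $c\in S$, then $|z_i^S-x_i|\leq2R/(\beta n)+O(\beta^{-L})$, while $\dist(x_i,C)>3R/n$.
\item For all other $i\leq n-L$ we have $z_i^S\approx x_i$.
\item If $n-L<i<n$ then $z_i^S=z_i$. By (G3) and the definition of $w^\circ$,
$$\dist(z_i,C)\geq\max\bigl(n^{-1/3}-\beta^{i-n},\ n^{-1/3}\beta^{i-n}\bigr)\geq\tfrac12n^{-2/3}.$$
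\end{itemize}
With (G1), this puts each $z_i^S$ in its prescribed lap. With (G5) and \eqref{margin}, it shows that $z^S_{j_c}$ is strictly the nearest to $c$ among $z^S_0,\dots,z^S_{n-1}$, for every fold $c$. Taking $S=\emptyset$, the same holds for every point of $w^\circ$.

Statement (2) is clear if neither time is switched. If $i=j_c$ is switched, then in both orbits the order of terms $i$ and $l$ is decided by the side of $c$ on which term $l$ lies. That side is the same in both.

For (3), Proposition \ref{rigid} applies by (G2), so the itineraries can differ only at the times $j_c$. Suppose $c$ is not free. Let $i$ be the last visit before $j_c$, near the break point $c'$, and let $q$ be the limit of $f$ at $c'$ from the side of $x_i$. The point $y_i$ lies in the lap of $x_i$, or possibly in the other lap adjoining $c'$ if $c'$ is a fold. Either way, $y_{i+1}$ and $x_{i+1}$ are on the same side of $q$. At the times strictly between $i$ and $j_c$ the two orbits use the same branches, and by (G4) these branches take $q$ to $c$. So $y_{j_c}$ and $x_{j_c}$ are on the same side of $c$.
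\end{proof}

\section{Allowed patterns and cycles}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Give a cell the weight $1/m$ if its pattern belongs to exactly $m$ cells. The total weight is $|A_{n+1}(f)|+O(\beta^n)$, the error coming from the points of $C_n$. By Proposition \ref{poisson} and Lemma \ref{few}(1), the cylinders that are not good have total weight $o(n\beta^n)$.

Let $w$ contain a good point $x$, and let $M$ be the number of the points $x_0,\dots,x_{n-L}$ that lie in $f^n(w)$. By (G2), $M=n\mu(f^n(w))+o(n)$. These points are $n^{-3}$ apart and move by at most $\beta^{-L}$ as $x$ crosses $w$. So $w$ has at most $M+O(L)$ cells.

For each neighboring pair among the $M$ points, take $z\in w$ with $z_n$ at their midpoint. Discard $z$ if any of the following holds: $z\notin w^\circ$; $z_n=z_i$ for some $n-L<i<n$; or $|z_n-x_i|\leq2r$ for some $i\in[j_c-L,j_c]$ and $c\in F$. By (G2) we discard $O(Ln^{0.9})$ points. The remaining ones lie in distinct cells.

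Let $z$ be one of them. By Lemma \ref{reflect}(1), the number $z_n=z_n^S$ compares with $z_i^S$ as it does with $z_i$. By Lemma \ref{reflect}(2), any other pair of times $(i,l)$ is ordered alike in $z$ and $z^S$ provided $(i+1,l+1)$ is. So $z^S$ has the pattern of $z$, for every $S$. By Lemma \ref{reflect}(3) no further cell has this pattern, and the cell of $z$ has weight $2^{-\nu(w)}$.

The weight of $w$ is therefore $2^{-\nu(w)}n\mu(f^n(w))+o(n)$, uniformly in $w$. Since $\mu(f^n(w))=\beta^n\int_w\phi(x_n)\,dx$, we obtain
$$|A_{n+1}(f)|=n\beta^n\int_G2^{-\nu(x)}\phi(x_n)\,dx+o(n\beta^n).$$
The function $\phi$ is a uniform limit of step functions, so the integral tends to $\kappa\int\phi^2$ by Proposition \ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The points $p$ of least period $n$ give exactly $n|Z_n(f)|$ patterns $(p_0,\dots,p_{n-1})$. For large $n$ their orbits avoid $C$. Give $p$ the weight $1/m$ if its pattern belongs to exactly $m$ such points.

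Divide $I$ into equal intervals $J$ of length $\delta$. By Lemma \ref{few}, all but $O(\delta\beta^n)+o(\beta^n)$ cylinders $w$ are good, lie in a single $J$, and are more than $\delta$ from the endpoints of $f^n(w)$. For such a cylinder, either $f^n(w)$ misses $J$ and $w$ has no fixed point of $f^n$, or $f^n(w)\supset J$ and $w$ has exactly one, say $p$. In the second case $p\in w^\circ$, and $p$ has least period $n$ by (G1).

For a set $S$ of free folds, the map $z_n\mapsto z_0^S$ is affine on $f^n(w^\circ)$. It contracts by $\beta^{-n}$ and moves $p$ by at most $n^{-4}$, so it has a fixed point $p^S$. Two different points of the orbit of $p$ cannot share a lap at all later times, because $f$ is expanding. So Lemma \ref{reflect}(2), with indices modulo $n$, shows that $p^S$ has the pattern of $p$. By Lemma \ref{reflect}(3), the weight of $p$ is $2^{-\nu(w)}$.

In both cases the weight in $w$ is $2^{-\nu(w)}|f^n(w)\cap J|/\delta$. Summing over $w$ gives
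$$n|Z_n(f)|=\frac{\beta^n}{\delta}\sum_J\int_G2^{-\nu(x)}\one_J(x_0)\one_J(x_n)\,dx+O(\delta\beta^n)+o(\beta^n).$$
By Proposition \ref{poisson} the main term is $(\kappa+o(1))\beta^n$. Now let $\delta\to0$.
\end{proof}

\section{Basic forbidden patterns}

\subsection*{Extending a pattern}
Call $e$ \emph{$m$-singular} if $e\in C_{m+1}$ or if three of $e_0,\dots,e_{m+1}$ coincide. Away from such points, a pattern can be extended in every way that respects local monotonicity.

\begin{lem}\label{sweep}
Let $W$ be a closed interval with no $m$-singular point. Suppose $z\in W$ has distinct terms $z_0,\dots,z_m$ with pattern $\sigma$, and that neither endpoint of $W$ has this pattern. Then $z_m$ has immediate neighbors $z_a<z_m<z_b$ among these terms. The points of $W$ with pattern $\sigma$ form an open interval, with $f^m=f^a$ at one end and $f^m=f^b$ at the other. Every extension of $\sigma$ by a last entry whose value lies between those of entries $a+1$ and $b+1$ is allowed.
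\end{lem}

\begin{proof}
The maps $f^0,\dots,f^{m+1}$ are affine on $W$, so the points with pattern $\sigma$ form an open interval. At each end two terms coincide. Hence term $m$ coincides with another term, and so with one of its neighbors. The two ends involve different neighbors, since each $f^m-f^i$ with $i<m$ has at most one zero.

Suppose $z_{a+1}<z_{b+1}$; the other case is symmetric. Let $z_l<z_{l'}$ be neighbors in $[z_{a+1},z_{b+1}]$, with $l,l'\leq m$. At the end $e$ where $e_m=e_a$, we have $e_{m+1}=e_{a+1}\leq e_l\leq e_{l'}$. No three terms coincide, so $e_{m+1}<(e_l+e_{l'})/2$. The opposite inequality holds at the other end. At some point in between, term $m+1$ is the midpoint of terms $l$ and $l'$.
\end{proof}

Put $\rho'=10D\rho$. Call $x$ \emph{clear} if the interval $W=[x-\rho'\beta^{-n},x+\rho'\beta^{-n}]$ contains no $n$-singular point. Then $[x_n-\rho',x_n+\rho']$ lies in a lap. If $x$ is also spread and $x_0,\dots,x_n$ are distinct, Corollary \ref{close} shows that Lemma \ref{sweep} applies to $W$, with $m=n$.

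For each $\pi\in B_{n+2}(f)$, choose orbit segments $x_0,\dots,x_n$ and $y_1,\dots,y_{n+1}$ that realize its two windows. If $x$ is spread, Corollary \ref{close} gives
\begin{equation}\label{xy}
|x_i-y_i|\leq D\rho\qquad(1\leq i\leq n).
\end{equation}

\begin{lem}\label{clear}
For all but $o(\beta^n)$ of the $\pi\in B_{n+2}(f)$, the point $x$ is spread and clear. All but $O(\rho\beta^n)$ fixed points of $f^n$ are clear.
\end{lem}

\begin{proof}
A cylinder has at most $n+1$ cells, and a pattern of length $n+1$ has $n+2$ extensions by a last entry. By Lemma \ref{spread} we may therefore assume that $x$ is spread.

We claim that $x_0$ is within $5D\rho$ of the set $C\cup\{x_n,y_{n+1}\}$. Suppose not. Then $y_1$ has a preimage $y_0$ in the lap of $x_0$, within $D\rho$ of $x_0$. Let $1\leq i\leq n$. If $|x_i-x_0|>2D\rho$, then $(y_0,y_i)$ is ordered like $(x_0,x_i)$ by \eqref{xy}. Otherwise $i<n$ and the four points lie in one lap, and comparing their images gives the same conclusion. So $y_0,\dots,y_{n+1}$ realizes both windows of $\pi$. Also $|y_0-y_{n+1}|>4D\rho$, so another term lies between these two and forces their order. Thus $\pi$ is allowed, a contradiction.

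Now suppose $x$ is not clear, and let $e$ be a nearest $n$-singular point. Then $e$ is a regular preimage of order $j$ of a point $q$, where either $q\in C$ and $j\leq n$, or $f^t(q)=q$ and $j=n+1-2t$ for some $t\geq1$. The point $x_n$ is within $\rho'$ of the value or a one-sided limit of $f^{n-j}$ at $q$. By \eqref{xy}, the point $y_{n+1}=f(y_n)$ lies in one of $O(1)$ intervals of length $O(\rho)$ determined by $q$ and $j$. By the claim, the same is true of $e$. By \eqref{pre}, the number of possible $e$ is at most a constant times
$$\sum_{j\leq n}\beta^j(\rho+\theta^j)+\sum_{1\leq t\leq(n+1)/2}\beta^t\,\beta^{n+1-2t}(\rho+\theta^{n+1-2t})=O(\rho\beta^n).$$

Fix $e$ and the sign of $x-e$. The points $x$ in question lie in one cylinder or equal $e$, and their orbits agree to within $\rho'$ up to time $n$. Since they are spread, they have $O(n^{0.2})$ different patterns. By \eqref{xy} and the location of $y_{n+1}$, the last entry of $\pi$ has $O(n^{0.2})$ possible values. This leaves $O(n^{0.4}\rho\beta^n)=o(\beta^n)$ permutations.

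For a fixed point of $f^n$ that is not clear, the equality $x_0=x_n$ takes the place of the claim. There are again $O(\rho\beta^n)$ possible $e$, and each accounts for at most three fixed points.
\end{proof}

\subsection*{Closing an orbit the wrong way}
Let $p$ have least period $n$, and let $p_a<p_0<p_b$ be neighbors in its orbit. Extend the pattern of $p_0,\dots,p_{n-1}$ by two entries, in either of the following ways:
\begin{itemize}
\item entry $n$ is just above entry $0$, and entry $n+1$ is between entries $a+1$ and $1$ in value;
\item entry $n$ is just below entry $0$, and entry $n+1$ is between entries $1$ and $b+1$ in value.
\end{itemize}
We call the resulting permutations the \emph{twists} of $p$. Suppose the orbit has cycle $\tau$ and $p$ is its $k$th smallest point. The numbers of twists of the two kinds are then
\begin{equation}\label{twists}
|\tau(k)-\tau(k-1)|\qquad\text{and}\qquad|\tau(k+1)-\tau(k)|,
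\end{equation}
except that a count may be larger by one if $p_0$ lies in the closed interval between $p_1$ and $p_{a+1}$, respectively $p_{b+1}$. A twist determines $\tau$, $k$ and its kind.

\begin{lem}\label{twist}
\begin{enumerate}
\item If $\pi\in B_{n+2}(f)$ and its point $x$ is spread and clear, then $\pi$ is a twist of a periodic point at an end of the cell of $x$.
\item If $p$ has least period $n$ and is spread and clear, then all its twists belong to $B_{n+2}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x_l<x_n<x_b$ be neighbors among $x_0,\dots,x_n$. By Lemma \ref{sweep}, $\pi_{n+1}$ is not between $\pi_{l+1}$ and $\pi_{b+1}$. If $l,b\geq1$, then $y_l<y_n<y_b$ lie in one lap by \eqref{xy}, which puts $\pi_{n+1}$ between them. So one of $l,b$ is $0$, and by symmetry we may take $l=0$.

At one end $p$ of the cell we have $p_n=p_0$. No three terms coincide there, so $p$ has least period $n$ and gives the pattern of $\pi_0,\dots,\pi_{n-1}$. Let $x_a$ be the neighbor just below $x_0$. The points $x_a<x_0<x_b$ and $y_a<y_n<y_b$ lie in one lap. Hence both $\pi_1$ and $\pi_{n+1}$ lie between $\pi_{a+1}$ and $\pi_{b+1}$. Since $\pi_{n+1}$ is not between $\pi_1$ and $\pi_{b+1}$, it is between $\pi_{a+1}$ and $\pi_1$.

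(2) By symmetry we consider a twist $\pi$ of the first kind. Its first window is realized by points close to $p$ on the appropriate side. Let $W$ be the interval about $p$ in the definition of clear. Then $f(W)$ has no $(n-1)$-singular point. By Corollary \ref{close}, Lemma \ref{sweep} applies to $f(W)$ and $z=p_1$, with $m=n-1$. The neighbors of $p_n$ are $p_a$ and $p_b$, and $p_1$ is between $p_{a+1}$ and $p_{b+1}$. So the second window of $\pi$ is allowed too.

Suppose $z$ realized $\pi$. By Corollary \ref{close}, the points $z_a<z_0<z_n<z_b$ would lie in one lap. Then $z_1$ would lie between $z_{a+1}$ and $z_{n+1}$, contrary to the definition of a twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $\tau\in Z_n(f)$, let $\Lambda(\tau)$ be the sum of those differences $|\tau(k+1)-\tau(k)|$ that are at most $\sqrt n$. Take an orbit with cycle $\tau$. Within each lap the differences telescope, and fewer than $K$ neighboring pairs straddle a break point. So $\Lambda(\tau)=O(n)$.

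Call an orbit of least period $n$ \emph{typical} if all its points are spread and at least one lies in a good cylinder. All but $o(\beta^n/n)$ orbits are typical, by Lemmas \ref{few} and \ref{spread} and Proposition \ref{poisson}. For a typical orbit, each difference within a lap $J$ is $O(n^{0.2})$, and by (G2) their sum is $n\mu(f(J))+o(n)$. Hence $\Lambda(\tau)=\gamma n+o(n)$, and part (2) of the theorem gives
$$\sum_{\tau\in Z_n(f)}\Lambda(\tau)=(\kappa\gamma+o(1))\,\beta^n.$$
Each difference appears twice in \eqref{twists} as $k$ varies. It remains to show that $|B_{n+2}(f)|=2\sum_\tau\Lambda(\tau)+o(\beta^n)$.

For the upper bound, apply Lemmas \ref{clear} and \ref{twist}(1). The twists obtained there come from a spread point $x$ and from neighbors within one lap. So the relevant difference in \eqref{twists} is $O(n^{0.2})$, and it is counted in $\Lambda(\tau)$. An extra twist can arise only if $|p_1-p_0|=O(\rho)$. This confines $p$ to $O(1)$ intervals of length $O(\rho)$. These contain $O(n^{0.2})$ points of each typical orbit, and so $o(\beta^n)$ points of least period $n$ in all.

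For the lower bound, choose one typical orbit for each cycle that has one. By Lemma \ref{twist}(2), the twists of the clear points of these orbits are distinct members of $B_{n+2}(f)$. The remaining $O(\rho\beta^n)$ points account for $O(\sqrt n\,\rho\beta^n)=o(\beta^n)$ of the sum $2\sum_\tau\Lambda(\tau)$. The cycles with no typical orbit account for another $o(\beta^n)$.
\end{proof}

\section{Arbitrary piecewise monotone maps}

We now drop the assumptions of exactness and constant slope.

\subsection*{Laps of a permutation}
A permutation $\pi$ defines a map $\hat\pi$ on all its values but the last, by $\hat\pi(\pi_i)=\pi_{i+1}$. This map is a variant of the one used for shifts in \cite{shift}. Let $\laps(\pi)$ be the least number of intervals into which the values can be divided so that $\hat\pi$ is monotone on each. If $f$ has $K$ laps, then $\laps(\pi)\leq K$ for every allowed $\pi$.

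Two positions, neither of them last, are \emph{twins} if they carry consecutive values. They are \emph{direct} or \emph{reversed} according as $\hat\pi$ increases or decreases on these values. Suppose $\pi$ has $2K$ disjoint pairs of twins which, in order of value, are alternately direct and reversed. Then
\begin{equation}\label{alternate}
\laps(\pi)>K,
\end{equation}
because the pairs form $K$ successive groups of four values and each group must be cut.

\subsection*{Entropy}
We use the two theorems recalled at the start of the paper: for piecewise monotone $f$,
$$h(f)=\lim\tfrac1n\log(1+|A_n(f)|)=\limsup\tfrac1n\log(1+|Z_n(f)|).$$
See \cite{bkp,m}, and \cite{mz} for the underlying horseshoes when $f$ is discontinuous.

\begin{thm}\label{rate}
For every piecewise monotone map,
$$\limsup_{n\to\infty}\tfrac1n\log(1+|B_n(f)|)=h(f).$$
\end{thm}

\begin{proof}
The upper bound follows from $|B_n(f)|\leq n|A_{n-1}(f)|$. For the lower bound, let $p$ have least period $n>2K$, and consider the pattern of
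$$p_0,\dots,p_{n-1},\ p_0\pm\e,\dots,p_{2K}\pm\e$$
for small $\e$. For $i<2K$, positions $i$ and $n+i$ are twins. Choosing the signs in turn, we can make each pair direct or reversed as we please. By \eqref{alternate}, some choice gives a forbidden pattern. Its windows of length $n$ are allowed, being patterns of points on the orbit of $p$. So it has a basic forbidden window of length between $n+1$ and $n+2K+1$. The first $n$ entries of this window determine the cycle of $p$. Therefore $\sum_{m=n+1}^{n+2K+1}|B_m(f)|\geq|Z_n(f)|$.
\end{proof}

\subsection*{Finitely many basic forbidden patterns}
Let $\Av(\Sigma)$ be the set of permutations with no window in $\Sigma$. If no member of $\Sigma$ is a window of another, then $\Sigma$ is the set of basic forbidden patterns of $f$ exactly when $\Av(\Sigma)$ is its set of allowed patterns. As in \cite{el}, maps may have intervals of fixed points.

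\begin{thm}\label{finite}
Let $\Sigma$ be a finite set of permutations of length at least $2$. The following are equivalent:
\begin{enumerate}
\item $\Av(\Sigma)$ is the set of allowed patterns of a piecewise monotone map;
\item $\Av(\Sigma)$ is the set of allowed patterns of a piecewise monotone map that is affine on each lap;
\item $\laps(\pi)$ is bounded on $\Av(\Sigma)$.
\end{enumerate}
When these hold, the number of permutations of length $n$ in $\Av(\Sigma)$ is bounded by a polynomial in $n$.
\end{thm}

For the proof, a \emph{marked permutation} is a permutation together with some disjoint intervals of positions, none containing the last position, and a sign for each position in them. An \emph{inflation} repeats each marked interval any positive number of times. The copies of a marked entry receive consecutive values, in increasing or decreasing order according to its sign. All other comparisons are inherited.

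\begin{lem}\label{inflate}
If (3) holds, then $\Av(\Sigma)$ is the set of inflations of finitely many marked permutations.
\end{lem}

\begin{proof}
Let $K$ be the bound in (3), and let the members of $\Sigma$ have length at most $k+1$. Take $\pi\in\Av(\Sigma)$. In this proof, ``bounded'' means bounded in terms of $k$ and $K$.

First, $\pi$ has boundedly many pairs of twins more than $k$ positions apart. Otherwise we could choose $2K$ such pairs $\{i,j\}$ with the sets $\{i,i+1,j,j+1\}$ pairwise disjoint. Exchanging the two values of one pair changes no window of length $k+1$. It switches that pair between direct and reversed, and leaves the other pairs as they were. So \eqref{alternate} would hold for a member of $\Av(\Sigma)$.

Divide the values into at most $K$ intervals on which $\hat\pi$ is monotone, and label each position by the interval containing its value. For a position $i$ not among the last $2k$, let $u(i)$ be the word of $2k$ labels starting at $i$. By monotonicity, if $u(i)=u(j)$, then any such position with value between $\pi_i$ and $\pi_j$ has this word too. We can therefore cut the values into boundedly many intervals, called \emph{blocks}, with the following property. In a block of more than one value, $u$ is defined and constant, and consecutive values are at most $k$ positions apart.

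Consider such a block, and let $d$ be the least period of its word. The distance between the positions of consecutive values is a period of the word and is at most $k$. By the Fine--Wilf theorem \cite{fw} it is a multiple of $d$. So the positions of the block are congruent modulo $d$. The labels have period $d$ from the first of these positions to the end of the word at the last.

On this range, $\hat\pi^d$ is monotone on the values of the residue class. If it is increasing, these values form a monotone sequence. If it is decreasing, the terms of each parity form a monotone sequence, and one of the two sequences lies below the other. (For a decreasing map, every point that moves up is below every point that moves down.) Thus the block consists of one or two \emph{strands}, a strand being an arithmetic progression of positions that carries consecutive values monotonically. The common difference is $d$ in the first case and $2d$ in the second. We also regard a block with one value as a strand.

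Set aside the first and last position of every strand. The other positions form boundedly many intervals $Y$, and every strand meeting $Y$ extends across it. The word of each of these strands has the least period of every other as a period. So they share the same $d$, and their first $d$ labels agree up to rotation. They therefore have one common difference $\ell\leq2k$. Each residue class modulo $\ell$ in $Y$ carries consecutive values monotonically.

Whenever $Y$ contains at least $k+1$ full periods of length $\ell$, shorten it to exactly $k+1$ full periods and mark the first. This produces a marked permutation of bounded length, of which $\pi$ is an inflation. A window of length $k+1$ meets at most $k+1$ periods, and cannot extend beyond both ends of $Y$. So all the inflations have the same windows of that length as $\pi$, and they all lie in $\Av(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
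Clearly (2) implies (1), and (1) implies (3). Assume (3). An inflation is specified by its repetition numbers, so Lemma \ref{inflate} gives the polynomial bound.

To construct $f$, give each marked permutation $\sigma$ from the lemma its own subinterval of $(0,1)$. Inside it choose intervals $I_i=\psi_i((0,1])$ with disjoint closures, ordered like the entries $\sigma_i$. Here $\psi_i$ is affine, and it is decreasing exactly when position $i$ is marked with a minus sign. For each position $i$ but the last, put $f(\psi_i(t))=\psi_{i+1}(t)$, with one exception. If $i$ ends a marked interval that begins at $i'$, put
$$f(\psi_i(t))=\begin{cases}\psi_{i'}(2t)&\text{if }t\leq1/2,\\ \psi_{i+1}(2t-1)&\text{if }t>1/2.\end{cases}$$
Let $f$ be the identity everywhere else.

An orbit that enters a marked interval with parameter $t\in(2^{-m},2^{1-m}]$ runs through it $m$ times. The parameter doubles between passes, so the visits to each $I_i$ are monotone in the prescribed direction. For each $m$, the parameter on leaving takes every value in $(0,1]$. So the orbits from $I_0$, followed until they become fixed, give exactly the inflations of $\sigma$. Since $f(I_i)\supset I_{i+1}$, every point that is not fixed lies on such an orbit. The allowed patterns of $f$ are therefore the windows of the inflations, and these form $\Av(\Sigma)$.
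\end{proof}

\begin{cor}
A piecewise monotone map with finitely many basic forbidden patterns has at most polynomially many allowed patterns of length $n$.
\end{cor}

For instance, $\Av(\{132,231\})$ has $2^{n-1}$ members of length $n$. So no piecewise monotone map has exactly these two basic forbidden patterns. This is a result of Elizalde and Liu \cite{el}, which was noted in \cite{abllp} to lie beyond the drift criterion developed there.

\section{Open Questions}

A map that is not exact may have several transitive pieces of full entropy, and a pattern need not reveal which laps its transient part used. The logistic family, with its periodic windows, is a natural test case.

\begin{question}
What are the asymptotics of $|A_n(f)|$ and $|B_n(f)|$ for an arbitrary piecewise monotone map of positive entropy?
\end{question}

Our count of allowed patterns ignores several effects of relative size about $1/n$.

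\begin{question}
For an exact map, is $|A_n(f)|=(an+a'+o(1))\beta^n$ for some constants $a$ and $a'$?
\end{question}

Finally, the exchange of distant twins in Lemma \ref{inflate} depends on $\Sigma$ being finite. Question 2 remains open for infinite sets.

\begin{thebibliography}{99}

\bibitem{abllp}
A.~Abrams, E.~Babson, H.~Landau, Z.~Landau, and J.~Pommersheim, \emph{Distributions of order patterns of interval maps,} arXiv:1003.5561.

\bibitem{am}
Ll.~Alsed\`a and M.~Misiurewicz, \emph{Semiconjugacy to a map of a constant slope,} Discrete Contin.~Dyn.~Syst.~Ser.~B 20 (2015) 3403--3413.

\bibitem{aek}
J.~M.~Amig\'o, S.~Elizalde, and M.~Kennel, \emph{Forbidden patterns and shift systems,} J.~Combin.~Theory Ser.~A 115 (2008) 485--504.

\bibitem{archer}
K.~Archer, \emph{Characterization of the allowed patterns of signed shifts,} arXiv:1506.03464.

\bibitem{ae}
K.~Archer and S.~Elizalde, \emph{Cyclic permutations realized by signed shifts,} arXiv:1304.7790.

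\bibitem{aem}
K.~Archer, S.~Elizalde, and K.~Moore, \emph{Characterizations and enumerations of patterns of signed shifts,} Discrete Appl.~Math.~277 (2020) 92--114.

\bibitem{bkp}
C.~Bandt, G.~Keller, and B.~Pompe, \emph{Entropy of interval maps via permutations,} Nonlinearity 15 (2002) 1595--1602.

\bibitem{cg}
P.~Collet and A.~Galves, \emph{Asymptotic distribution of entrance times for expanding maps of the interval,} in Dynamical Systems and Applications, World Scientific, 1995, 139--152.

\bibitem{shift}
S.~Elizalde, \emph{The number of permutations realized by a shift,} SIAM J.~Discrete Math.~23 (2009) 765--786.

\bibitem{el}
S.~Elizalde and Y.~Liu, \emph{On basic forbidden patterns of functions,} arXiv:0909.2277.

\bibitem{fw}
N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions,} Proc.~Amer.~Math.~Soc.~16 (1965) 109--114.

\bibitem{hk}
F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations,} Math.~Z.~180 (1982) 119--140.

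\bibitem{liv}
C.~Liverani, \emph{Decay of correlations for piecewise expanding maps,} J.~Stat.~Phys.~78 (1995) 1111--1129.

\bibitem{m}
M.~Misiurewicz, \emph{Permutations and topological entropy for interval maps,} Nonlinearity 16 (2003) 971--976.

\bibitem{mz}
M.~Misiurewicz and K.~Ziemian, \emph{Horseshoes and entropy for piecewise continuous piecewise monotone maps,} in From Phase Transitions to Chaos, World Scientific, 1992, 489--500.

\bibitem{parry}
W.~Parry, \emph{Symbolic dynamics and transformations of the unit interval,} Trans.~Amer.~Math.~Soc.~122 (1966) 368--378.

\end{thebibliography}
\end{document}
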